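\documentclass[journal]{IEEEtran}

\usepackage{amsmath,amssymb,cite}

\newtheorem{defi}{Definition}
\newtheorem{teo}{Theorem}
\newtheorem{cor}{Corollary}
\newtheorem{lemma}{Lemma}

\newcommand{\PP}{\mathbb{P}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\one}{\mathbf{1}}
\DeclareMathOperator{\Var}{Var}

\title{A Short Proof that Finite Lists Preserve the MAP Scaling Exponent of Linear and Polar Codes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent Mondelli, Hassani, and Urbanke showed that a list of fixed size does not change the scaling exponent of MAP decoding. Their result holds over any binary-input memoryless output-symmetric channel, for polar codes and for linear codes with growing minimum distance. Its core is the fact that one more entry in the list can at best square the error probability, up to a factor of $3/16$. A short, self-contained proof is given here. It combines the Bhattacharyya bound with one comparison of variances, which is a form of an inequality of Gladkov. It needs no partition of the error events, no parallel argument for the erasure channel, and no estimate of the minimum distance of polar codes. The hypotheses are weaker than the original ones, the constant improves to $1/4$, and the statement for polar codes extends to every transitive linear code, at any rate.
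\end{abstract}

\section{Introduction}

{\bf \em Scaling Exponent.} Suppose that a code of block length $N$ and rate $R$ must meet a given error probability over a binary-input memoryless output-symmetric channel (BMSC) of capacity $C$. A family of codes has \emph{scaling exponent} $\mu$ if the gap $C-R$ that it needs is of order $N^{-1/\mu}$. The best codes have $\mu=2$ \cite{strassen,ppv}. Ar{\i}kan's polar codes \cite{arikan} approach capacity more slowly under successive cancellation decoding: over the binary erasure channel (BEC), their exponent is estimated at $3.627$ \cite{korada,hau}.

{\bf \em List Decoding and Polar Codes.} A list decoder \cite{elias} outputs $L$ candidates and succeeds if the transmitted codeword is among them. Lists give polar codes large gains at practical lengths \cite{talvardy}, which raises the question of whether they also reduce $\mu$.

For MAP decoding and fixed $L$, Mondelli, Hassani, and Urbanke \cite{mhu} proved that they do not. Writing $P_L$ for the error probability with list size $L$, they showed that $P_{L+1}\ge\frac{3}{16}P_L^2$ once the minimum distance is large enough. Their \emph{Divide and Intersect} method splits the error events into two families of comparable probability and applies the FKG inequality \cite{fkg} to the two unions. Infinite output alphabets call for an extension of that inequality. For the BEC, the method is run again on linear subspaces, so as to pass from $L$ to $2L$. The longest part of their proof is the estimate of the minimum distance of polar codes, which compares extremal compositions of the polarization maps and ends with a Chernoff bound.

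Later work has connected list, bit, and block decoding through sharp thresholds \cite{kh,psw,psz}. Those arguments move the noise parameter, whereas the bound of \cite{mhu} compares two list sizes on the same channel.

{\bf \em Contribution of the Present Work.} We prove the main results of \cite{mhu}, namely its Theorems 1--3 and Corollary 1, by studying the random set $S$ of wrong codewords that are at least as likely as the transmitted one. The law of total variance shows that every linear code satisfies
\begin{equation}\label{eq:key}
P_{L+1}\ \ge\ \frac12\,P_L\Bigl(P_L-\max_{|A|=L}\PP(S=A)\Bigr).
\end{equation}
It then suffices to check that no single set $A$ carries more than half of $P_L$. For a code with large minimum distance, this is the Bhattacharyya bound. For a polar code, it follows from symmetry: either an automorphism moves $A$ to a different, equally likely set, or $A$ covers all $N$ coordinates evenly and is exponentially unlikely. The minimum distance of polar codes therefore plays no role. Finally, the bound for the BEC turns out to be a special case of the general one.

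Two ingredients come from earlier work, and both are proved here in full. The variance inequality behind \eqref{eq:key} is a form of Gladkov's strong Harris--Kleitman inequality \cite[Theorem 2.1]{gladkov}; see also \cite{gz}. Our proof recasts his induction on the coordinates in terms of variances, which handles all output alphabets at once. He also applies his inequality to events of the form $\{S=A\}$, in a random graph example where they are equally likely by symmetry. The transitivity of polar codes is due to Bardet, Dragoi, Otmani, and Tillich \cite{bdot}.

{\bf \em Organization.} The results are stated in Section \ref{sec:main}, and the two basic bounds are proved in Section \ref{sec:proof}. Section \ref{sec:concl} comments on their scope. The Appendix verifies that polar codes are transitive and that our condition on their length is weaker than that of \cite{mhu}.

\section{Main Results for MAP List Decoding}\label{sec:main}

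Let $W$ be a BMSC with capacity $C\in(0,1)$ and Bhattacharyya parameter
\[
Z=Z(W)=\sum_y\sqrt{W(y|0)W(y|1)}\in(0,1).
\]
For continuous outputs, read densities and integrals throughout. Let $\mathcal C$ be a binary linear code of length $N$, rate $R$, and minimum distance $d_{\min}$. By symmetry, we may assume that the all-zero codeword is sent. If $Y_1,\dots,Y_N$ are the channel outputs, the likelihood ratios
\[
\Lambda_i=\frac{W(Y_i|1)}{W(Y_i|0)}
\]
are i.i.d., almost surely finite, and satisfy $\EE\sqrt{\Lambda_i}=Z$. The set of \emph{competitors} is
\begin{equation}\label{eq:S}
S=\Bigl\{c\in\mathcal C\setminus\{0\}\ :\ \prod_{i:\,c_i=1}\Lambda_i\ge1\Bigr\},
\end{equation}
and the MAP error probability with list size $L\ge1$ is
\[
P_L=\PP(|S|\ge L).
\]
This is the quantity $P_e^{\rm MAP}(N,R,W,L)$ of \cite{mhu}; as there, ties count against the decoder. Note that $P_L$ is nonincreasing in $L$.

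For $N=2^n$, a \emph{polar code for $W$} is spanned by the $NR$ rows of $\bigl[\begin{smallmatrix}1&0\\1&1\end{smallmatrix}\bigr]^{\otimes n}$ whose synthetic channels have the smallest Bhattacharyya parameters. Equal parameters may be ordered in any way.

\subsection{Quadratic Bounds}

\begin{teo}[Quadratic bound - linear codes]\label{teo:lin}
Let $\mathcal C$ be a linear code with $P_L\ge2Z^{d_{\min}}$. Then,
\begin{equation}\label{eq:bms}
P_{L+1}\ge\tfrac14P_L^2.
\end{equation}
If $W$ is a BEC, then also
\begin{equation}\label{eq:bec}
P_{2L}\ge\tfrac14P_L^2.
\end{equation}
\end{teo}

\begin{teo}[Quadratic bound - polar codes]\label{teo:pol}
Let $\mathcal C$ be a polar code for $W$, of any rate, with $P_L\ge2Z^N$. Then, \eqref{eq:bms} holds, and so does \eqref{eq:bec} if $W$ is a BEC.
\end{teo}

These statements contain Theorems 1 and 2 of \cite{mhu}, which have the constant $3/16$ and assume that $P_L>P_e$ for some $P_e\in(0,1)$. The first also assumes that $Z^{d_{\min}}<P_e/8$. The second assumes an explicit lower bound on $N$, which implies that $Z^N\le P_e/8$ (see Appendix \ref{app:compare}).

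\begin{cor}[Iterated bound - any $L$]\label{cor:iter}
Under the hypothesis of either theorem,
\[
P_{L+1}\ge4\,(P_1/4)^{2^L}.
\]
If $W$ is a BEC, then also $P_{2L}\ge4\,(P_1/4)^{2L}$.
\end{cor}

\begin{IEEEproof}
The hypothesis for $L$ implies the hypothesis for every $\ell\le L$. Iterating $P_{\ell+1}/4\ge(P_\ell/4)^2$ gives the first claim. For the BEC, let $M$ be the power of $2$ with $L<M\le2L$. Iterating \eqref{eq:bec} over $\ell=1,2,4,\dots,M/2$ gives $P_M/4\ge(P_1/4)^M\ge(P_1/4)^{2L}$, and $P_{2L}=P_M$ by \eqref{eq:plateau} below.
\end{IEEEproof}

\subsection{Consequence for the Scaling Exponent}

In this subsection, all limits are taken as $N\to\infty$ with $N^{1/\mu}(C-R)=z$ held fixed.

\begin{defi}[Scaling law]
A family of codes obeys a \emph{scaling law} under MAP decoding, with exponent $\mu>0$ and mother curve $f:\mathbb R\to[0,1]$, if $\lim P_1=f(z)$ for each $z$.
\end{defi}

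\begin{teo}[Scaling exponent - fixed list size]\label{teo:scal}
Take the polar codes for $W$, or any family of linear codes with $d_{\min}\to\infty$. If the family obeys a scaling law with exponent $\mu$ and mother curve $f$, then, for every $L\ge1$,
\[
4\bigl(f(z)/4\bigr)^{2^{L-1}}\le\liminf P_L\le\limsup P_L\le f(z).
\]
\end{teo}

\begin{IEEEproof}
The upper bound follows from $P_L\le P_1$. For the lower bound, assume $f(z)>0$ and use induction on $L$, the case $L=1$ being the scaling law. If the bound holds for $L$, then $\liminf P_L>0$. Hence, Theorem \ref{teo:lin} or Theorem \ref{teo:pol} applies for all large $N$, and \eqref{eq:bms} gives the bound for $L+1$.
\end{IEEEproof}

The two bounds are either both zero or both positive. Thus, a fixed list can lower the mother curve, but it cannot change the order $N^{-1/\mu}$ of the gap to capacity.

\section{Proof of the Quadratic Bounds for Any BMSC and Any List Size}\label{sec:proof}

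The \emph{Variance} step proves \eqref{eq:key}, and the \emph{Spreading} step bounds the maximum that appears in it.

\subsection{Variance Step: An Inequality for Growing Random Sets}

A growing set can become equal to a given $L$-element set only when its size reaches $L$. It can cease to be equal to that set only when its size passes $L$. The next lemma expresses this in terms of variances.

\begin{lemma}[Variance comparison, after \cite{gladkov}]\label{lm:var}
Let $X_1,\dots,X_N$ be independent real random variables. Let $S$ be a subset of a fixed finite set that depends measurably on $(X_1,\dots,X_N)$ and can only grow when an $X_i$ is increased. Then, for any $L\ge1$,
\begin{equation}\label{eq:var}
\sum_{|A|=L}\Var\one_{\{S=A\}}\le\Var\one_{\{|S|\ge L\}}+\Var\one_{\{|S|>L\}}.
\end{equation}
\end{lemma}

\begin{IEEEproof}
We use induction on $N$. For $N=0$, all the variances vanish. For $N\ge1$, let $S_t=S(X_1,\dots,X_{N-1},t)$ and set
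\begin{gather*}
a_A(t)=\PP(S_t=A),\\
p(t)=\PP(|S_t|\ge L),\qquad q(t)=\PP(|S_t|>L).
\end{gather*}
Split each variance in \eqref{eq:var} as
\[
\Var h=\EE\Var(h\,|\,X_N)+\Var\EE[h\,|\,X_N].
\]
The first terms satisfy the inequality by the induction hypothesis, applied to each $S_t$. The second terms are the variances of $a_A(X_N)$, $p(X_N)$, and $q(X_N)$. A variance is half the mean squared difference of two independent copies, so it suffices to show that, for $s\le t$,
\begin{equation}\label{eq:incr}
\sum_A\bigl(a_A(t)-a_A(s)\bigr)^2\le\bigl(p(t)-p(s)\bigr)^2+\bigl(q(t)-q(s)\bigr)^2.
\end{equation}
Write $a_A(t)-a_A(s)=\alpha_A-\beta_A$, where
\[
\alpha_A=\PP(S_s\ne A,\ S_t=A),\quad \beta_A=\PP(S_s=A,\ S_t\ne A).
\]
The events defining the $\alpha_A$ are disjoint and, since $S_s\subseteq S_t$, each implies $|S_s|<L\le|S_t|$. Likewise, those defining the $\beta_A$ are disjoint and each implies $|S_s|\le L<|S_t|$. Hence,
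\[
\sum_A\alpha_A\le p(t)-p(s),\qquad\sum_A\beta_A\le q(t)-q(s).
\]
As $\alpha_A,\beta_A\ge0$, we have
\[
\sum_A(\alpha_A-\beta_A)^2\le\Bigl(\sum_A\alpha_A\Bigr)^2+\Bigl(\sum_A\beta_A\Bigr)^2,
\]
which gives \eqref{eq:incr}.
\end{IEEEproof}

The set \eqref{eq:S} can only grow when a $\Lambda_i$ is increased, so the lemma applies to it. Let $a_A=\PP(S=A)$ for $|A|=L$. Since $\sum_Aa_A=P_L-P_{L+1}$, inequality \eqref{eq:var} reads
\[
P_L-P_{L+1}-\sum_Aa_A^2\le P_L-P_L^2+P_{L+1}-P_{L+1}^2.
\]
Therefore,
\[
2P_{L+1}\ge P_L^2-\sum_Aa_A^2\ge P_L^2-P_L\max_Aa_A,
\]
which is \eqref{eq:key}.

\subsection{Spreading Step: No Dominant Set of Competitors}

An \emph{automorphism} of $\mathcal C$ is a permutation of the coordinates that preserves $\mathcal C$. The code is \emph{transitive} if any coordinate can be sent to any other by an automorphism.

\begin{lemma}[No dominant set]\label{lm:spread}
Let $A$ be a set of $L\ge1$ nonzero codewords. Then, $\PP(S=A)\le Z^{d_{\min}}$. If $\mathcal C$ is transitive, then also
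\[
\PP(S=A)\le\max\{P_L/2,\ Z^N\}.
\]
\end{lemma}

\begin{IEEEproof}
For any set $I$ of coordinates, Markov's inequality gives the Bhattacharyya bound
\begin{equation}\label{eq:bhat}
\PP\Bigl(\prod_{i\in I}\Lambda_i\ge1\Bigr)\le\EE\prod_{i\in I}\sqrt{\Lambda_i}=Z^{|I|}.
\end{equation}
Taking for $I$ the support of any word in $A$ proves the first claim.

Now let $\mathcal C$ be transitive. Suppose that some automorphism $\pi$ has $\pi(A)\ne A$. The events $\{S=A\}$ and $\{S=\pi(A)\}$ are disjoint subsets of $\{|S|\ge L\}$, and they are equally likely because the $\Lambda_i$ are i.i.d. Thus, $\PP(S=A)\le P_L/2$.

Otherwise, every automorphism preserves $A$. By transitivity, each coordinate then lies in the support of the same number $k\ge1$ of words of $A$. If $S=A$, multiplying the inequalities in \eqref{eq:S} over $c\in A$ yields $(\Lambda_1\cdots\Lambda_N)^k\ge1$. By \eqref{eq:bhat}, this has probability at most $Z^N$.
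\end{IEEEproof}

\subsection{Proof of Theorem \ref{teo:lin}: Linear Codes}\label{sub:lin}

By Lemma \ref{lm:spread} and the hypothesis,
\begin{equation}\label{eq:half}
\max_{|A|=L}\PP(S=A)\le P_L/2.
\end{equation}
Substituting this into \eqref{eq:key} gives \eqref{eq:bms}.

Over the BEC, $S\cup\{0\}$ is the subspace of codewords supported on the erased positions, so $|S|+1$ is a power of $2$. Let $M$ be the power of $2$ with $L<M\le2L$. Then, $|S|+1>L$ is equivalent to $|S|+1\ge M$, and $|S|+1>2L$ is equivalent to $|S|+1>M$. In other words,
\begin{equation}\label{eq:plateau}
P_L=P_{M-1},\qquad P_{2L}=P_M.
\end{equation}
Hence, \eqref{eq:bec} is just \eqref{eq:bms} for the list size $M-1$. \hfill\IEEEQED

\subsection{Proof of Theorem \ref{teo:pol}: Polar Codes}

We use only the following known property of polar codes. A proof, valid for any ordering of equal Bhattacharyya parameters, is included in Appendix \ref{app:trans}.

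\begin{lemma}[Transitivity \cite{bdot}]\label{lm:trans}
Every polar code for $W$ is transitive.
\end{lemma}

The second part of Lemma \ref{lm:spread} and the hypothesis $Z^N\le P_L/2$ give \eqref{eq:half}. Both bounds then follow as in Section \ref{sub:lin}. \hfill\IEEEQED

\section{Concluding Remarks}\label{sec:concl}

Since only transitivity was used, Theorem \ref{teo:pol}, Corollary \ref{cor:iter}, and Theorem \ref{teo:scal} hold for all transitive linear codes, whatever their minimum distance. This covers cyclic codes and Reed--Muller codes. The constant $1/4$ in Theorem \ref{teo:pol} is optimal: for the polar code with $N=2$ and $R=1$ over a BEC with erasure probability $\varepsilon$, we have $P_1=2\varepsilon-\varepsilon^2$ and $P_2=\varepsilon^2$, so $P_2/P_1^2\to1/4$ as $\varepsilon\to0$.

The further results of \cite{mhu} on genie-aided successive cancellation decoding over the BEC are not reproved here. Lemma \ref{lm:var} does apply to the set of erased information bits, but the analogue of Lemma \ref{lm:spread} for that set needs a different argument.

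\appendix

\subsection{Proof of Lemma \ref{lm:trans}}\label{app:trans}

We follow the degradation argument of \cite{bdot}, and make its inequalities strict so that ties do not matter.

Let $V$ be a binary-input channel and let $u_1,u_2$ be independent uniform bits. Send $u_1\oplus u_2$ and $u_2$ through two independent copies of $V$, and call the outputs $y_1,y_2$. The polar transforms of $V$ are the channels $V^-:u_1\mapsto(y_1,y_2)$ and $V^+:u_2\mapsto(y_1,y_2,u_1)$. By \cite[Proposition 5]{arikan},
\begin{equation}\label{eq:arikan}
\begin{gathered}
Z(V^+)=Z(V)^2,\\
Z(V)\le Z(V^-)\le2Z(V)-Z(V)^2.
\end{gathered}
\end{equation}
In particular, both transforms preserve the property $0<Z(V)<1$.

Index the rows and the coordinates by $\{0,1\}^n$. The row $g_b$ is the tensor product whose $j$-th factor is $(1,0)$ if $b_j=0$ and $(1,1)$ if $b_j=1$. Its synthetic channel $W_b$ comes from $W$ by $n$ transforms, the $j$-th being ``$-$'' if $b_j=0$ and ``$+$'' if $b_j=1$.

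Let $e_j$ be the $j$-th unit vector. The permutation $x\mapsto x\oplus e_j$ of the coordinates swaps the two entries of the $j$-th factor. It thus fixes $g_b$ if $b_j=1$, and sends $g_b$ to $g_b\oplus g_{b\oplus e_j}$ if $b_j=0$. These $n$ permutations generate a transitive group. They preserve the code provided that
\begin{equation}\label{eq:order}
Z(W_{b\oplus e_j})<Z(W_b)\qquad\text{whenever }b_j=0,
\end{equation}
because then $g_{b\oplus e_j}$ is selected whenever $g_b$ is.

Write $U\prec V$ if $Z(U)>Z(V)$ and $U$ is degraded from $V$, that is, the output of $U$ can be simulated from that of $V$. To obtain \eqref{eq:order}, apply fact (a) below at the $j$-th transform and fact (b) at each later one.

\emph{(a) If $0<Z(V)<1$, then $V^-\prec V^+$.} Given the output $(y_1,y_2,u_1)$ of $V^+$, keep $y_1$ and send $u_1$ through a fresh copy of $V$. This simulates $V^-$ with input $u_2$. The strict inequality follows from \eqref{eq:arikan}.

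\emph{(b) If $U\prec V$, then $U^+\prec V^+$ and $U^-\prec V^-$.} Degrading $y_1$ and $y_2$ separately shows that $U^\pm$ is degraded from $V^\pm$, and \eqref{eq:arikan} gives $Z(U^+)>Z(V^+)$. For the minus transform, take a uniform input $X$ and let $T_V=\EE[(-1)^X\,|\,\text{output of }V]$, so that $Z(V)=\EE\sqrt{1-T_V^2}$. For any degraded pair, $T_U=\EE[T_V\,|\,\text{output of }U]$, and the strict form of Jensen's inequality gives
\[
Z(U)>Z(V)\iff\PP(T_U\ne T_V)>0\iff\EE T_U^2<\EE T_V^2.
\]
Since $T_{V^-}$ is a product of two independent copies of $T_V$, we have $\EE T_{V^-}^2=(\EE T_V^2)^2$, and similarly for $U$. The last condition therefore passes from $(U,V)$ to $(U^-,V^-)$, and so does the first. \hfill\IEEEQED

\subsection{Comparison with the Block Length Condition of \cite{mhu}}\label{app:compare}

Set $D=\ln(P_e/8)/\ln Z$. Theorem 2 of \cite{mhu} assumes that $N>2^{\bar n}$, where
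\begin{align*}
\bar n&=2\bar m+\gamma+\sqrt{4\bar m\gamma+\gamma^2},\qquad\gamma=-\ln(1-C),\\
2^{\bar m}&=2D\,\frac{\ln(1-Z)}{\ln(1-Z^{4D})}.
\end{align*}
If $D\le1$, then trivially $N\ge D$. If $D>1$, then $Z^{4D}<Z$, so $2^{\bar m}>2D$ and $\bar m>0$; hence $N>2^{\bar n}\ge2^{\bar m}>D$. In both cases, $Z^N\le Z^D=P_e/8$.

\end{document}
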